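\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ep}{\epsilon}
\newcommand{\rank}{\operatorname{rank}}

\title{Li--Haldane counting for the projected Jain states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Li--Haldane counting conjecture for Jain's composite fermion states in the lowest Landau level, at every filling fraction $n/(qn+1)$. For the particle, real-space and orbital cuts, the entanglement levels are counted by the character of the level-1 Fock module of $\widehat{\mathfrak{gl}}_n$, in a range of degrees linear in the number of particles. The result covers the direct projection for all bosonic states and the hard-core projection for all fermionic states. For the direct projection of fermions it covers $2/5$, $3/7$ and every $n/(qn+1)$ with $q\geq 2n-2$.
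\end{abstract}

\section{Introduction}

A close link has emerged between the entanglement of a quantum Hall wave function and the conformal field theory of its edge.

Its best known form is due to Li and Haldane \cite{LH}. Cut the system in two, and count the non-zero eigenvalues of the reduced density matrix at fixed particle number and angular momentum. They conjectured that for a model state this count becomes, in the thermodynamic limit, the count of states in the edge theory. Chandran, Hermanns, Regnault and Bernevig \cite{CHRB} treated the Read--Rezayi states and the Gaffnian. They showed that the orbital and particle cuts have the same limiting count, which is at most that of the edge theory, with equality for the Laughlin states. Their argument rests on the description of these states by clustering conditions.

The principal observed fractions are described by another family, the composite fermion states of Jain \cite{J,J2}. One fills $n$ Landau levels, multiplies by a power of the Vandermonde determinant, and projects to the lowest Landau level. The expected edge theory has $n$ chiral bosons \cite{W}. Before the projection these states have local parent Hamiltonians, whose zero modes can be counted \cite{BONS}. The projection, however, creates linear relations between composite fermion states (see e.g.\ \cite{MLV}), and it is not evident that the edge states survive it. Indeed, an edge theory with fewer states, the $W_{1+\infty}$ minimal model, was proposed in \cite{CTZ} and related to the projection in \cite{C}.

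For the projected states the $n$-boson count has been supported by numerical work and by model calculations. See \cite{RBH} for the orbital cut, and \cite{RDSS,DRSS,HSS} for the real-space cut. To our knowledge it has not been proved for any projected Jain state with $n\geq2$.

In this paper we give a proof. Let $\Phi^{\mathrm{sph}}$ be the Slater determinant of $n$ filled Landau levels on the sphere, $\Delta$ the Vandermonde determinant, and $\PP$ the orthogonal projection to the lowest Landau level. We consider
\begin{equation}
\Psi=\Delta^s\,\PP(\Delta^p\,\Phi^{\mathrm{sph}}),\qquad p\geq1,\quad s\geq0,\quad q:=p+s. \label{e:jain}
\end{equation}
The filling fraction is $n/(qn+1)$. The state is bosonic for odd $q$ and fermionic for even $q$. The choice $s=0$ is the direct projection, and $p=1$, $s=q-1$ is the hard-core projection \cite{WDJ,J2}. Suppose that
\begin{equation}
p\ \text{is odd},\qquad\text{or}\quad p\geq 2n-2,\qquad\text{or}\quad (n,p)=(3,2). \label{e:cases}
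\end{equation}
Our main result, Proposition \ref{p:main}, says that the number of entanglement levels at $d$ units of angular momentum above the minimum is the coefficient of $t^d$ in the character \eqref{e:char} of the $n$-boson theory. This holds as soon as both parts contain at least $C(d+1)$ particles, with $C$ depending only on $n,p,s$. It holds for the particle cut, the real-space cut, and the orbital cut near its natural position.

The central step is to show that the projection is injective on the edge states of degree $d$ once the number of particles is large. In particular, the projection alone does not reduce the edge states to those of the minimal model. We prove this by collapsing the particles into dense clusters. The clusters are chosen so that only one distribution of particles over the Landau levels contributes. Restriction to clusters is a familiar tool in the functional models of \cite{FS}. Our formulas can also be read as correlators of the vertex operators of \cite{HCJV}, but we work with polynomials throughout.

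Condition \eqref{e:cases} is used only to show that the clusters have non-zero projections. For the remaining even $p$, beginning with the direct projection at $4/9$, our result is conditional on that non-vanishing, which we have not proved. We do not treat the Jain--Kamilla projection, reversed flux, or the entanglement gap of Coulomb ground states.

The notation is fixed in sec.~2, and the clusters are studied in sec.~3. In sec.~4 we prove injectivity, and show that it persists when a window of orbitals is deleted. The entanglement levels are counted in sec.~5. The Appendix contains the computation needed for $3/7$.

\section{Preliminaries}

Here we define the spaces and maps used below. Background on composite fermions can be found in \cite{J2}. We write $\Delta=\prod_{i<j}(z_j-z_i)$ and $(x)_\alpha=x(x+1)\cdots(x+\alpha-1)$. The letter $C$ denotes a sufficiently large constant depending only on $n,p,s$.

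\subsection{The finite wedge product}

Let $U$ be the space with the basis of \emph{orbitals} $z^j\zeta^\alpha$, where $j\geq0$ and $0\leq\alpha<n$. We call $\alpha$ the \emph{colour} and $m=j-\alpha$ the \emph{momentum} of the orbital. With $u=z\zeta$, the orbitals are $z^mu^\alpha$, $m\geq-\alpha$. Those of a given momentum form a \emph{shell}.

We regard $\wedge^NU$ as a space of antisymmetric polynomials in the pairs $(z_i,\zeta_i)$. For a \emph{colouring} $\ep\in\{0,\dots,n-1\}^N$, let $\Phi[\ep]$ be the coefficient of $\prod_i\zeta_i^{\ep_i}$ in $\Phi$. The \emph{charge} $\nu=(\nu_0,\dots,\nu_{n-1})$ of a colouring, or of a wedge of orbitals, lists how often each colour occurs. We put $|\nu|=\sum_\alpha\nu_\alpha$.

Charges are ordered as follows: $\beta<\nu$ if the last non-zero entry of $\nu-\beta$ is positive. This total order is compatible with addition. Lowering the colour of a particle lowers the charge.

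Let $\Phi_\nu$ be the wedge of the orbitals $z^j\zeta^\alpha$ with $j<\nu_\alpha$. For $\ep$ of charge $\nu$,
\begin{equation}
\Phi_\nu[\ep]=\pm\prod_{i<j,\ \ep_i=\ep_j}(z_j-z_i), \label{e:vand}
\end{equation}
and the total momentum of $\Phi_\nu$ is
\begin{equation}
M(\nu)=\sum_\alpha\binom{\nu_\alpha-\alpha}{2}-\sum_\alpha\binom{\alpha+1}{2}. \label{e:M}
\end{equation}
An element of charge $\nu$ and momentum $M(\nu)+e$ has the form $F\Phi_\nu$, where $F$ is a polynomial in variables $\sigma_{\alpha,k}$, $1\leq k\leq e$. The notation means that $\Phi_\nu[\ep]$ is multiplied by the value of $F$ at $\sigma_{\alpha,k}=\sum_{\ep_i=\alpha}z_i^k$.

Let $M_N$ be the lowest momentum in $\wedge^NU$. The subspace $A_N^d$ of momentum $M_N+d$ is the space of \emph{edge states of degree $d$}. Define $\chi_N(d)$ by
\begin{equation}
\sum_{d\geq0}\chi_N(d)\,t^d=\prod_{k\geq1}(1-t^k)^{-n}\sum_{\mu\in\ZZ^n,\ |\mu|=N-\binom n2}t^{(\mu\cdot\mu-\mu_{\min}^2)/2}, \label{e:char}
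\end{equation}
where $\mu_{\min}^2$ is the least value of $\mu\cdot\mu$ in the sum. This is the character of a charge sector of the level-1 Fock module of $\widehat{\mathfrak{gl}}_n$, and it depends only on $N$ modulo $n$. For $n=2$ it gives $1,4,9,20,\dots$ when $N$ is odd, and $2,4,12,24,\dots$ when $N$ is even.

The next Lemma is the usual stabilization of finite wedges to a Fock space (cf.\ \cite[sec.~4]{TU}).

\begin{lemma}\label{l:stab}
Let $N\geq C(d+1)$, and let $m_0$ be the momentum of the $N$-th lowest orbital, so that $|m_0-N/n|\leq n$.

{\rm(i)} A wedge of orbitals in $A_N^d$ contains every orbital with $m<m_0-d$, and none with $m>m_0+d$.

{\rm(ii)} Its charge satisfies $\nu_\alpha\geq d$ and $|\nu_\alpha-\nu_{\alpha-1}|\leq 2d+2$. Moreover $\dim A_N^d=\chi_N(d)$.
\end{lemma}
\begin{proof}
Compare the wedge with one of lowest momentum. Then $d$ is the sum of $|m-m_0|$ over the orbitals which occur in exactly one of the two. This gives (i), and hence the inequalities in (ii). Since $\nu_\alpha\geq d$, the $\sigma_{\alpha,k}$ with $k\leq d$ are algebraically independent. The dimension now follows from \eqref{e:M}, with $\mu_\alpha=\nu_\alpha-\alpha$.
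\end{proof}

\subsection{The projection}

Fix non-zero constants $c_0,\dots,c_{n-1}$. None of our bounds will depend on them. As in \cite{GJ}, the projection replaces $\zeta$ by a derivative:
\begin{equation}
\PP(f(z)\zeta^\alpha)=c_\alpha f^{(\alpha)}(z),\qquad\text{that is,}\qquad \PP(z^ku^\alpha)=c_\alpha(k+1)_\alpha z^k. \label{e:P}
\end{equation}
We let $\PP$ act in each variable, and put
\[
\Pi(\Phi)=\Delta^s\,\PP(\Delta^p\Phi),\qquad E_N=\Pi(\wedge^NU).
\]
The map $\Pi$ commutes with translations, and takes momentum $M$ to degree $M+q\binom N2$. The elements of $E_N$ are symmetric for odd $q$ and antisymmetric for even $q$.

For a polynomial $h(z)$, the Leibniz rule gives $h\PP=\PP h^\sharp$, where
\begin{equation}
h^\sharp(f\zeta^\alpha)=\sum_{t=0}^\alpha(-1)^t\binom\alpha t\frac{c_\alpha}{c_{\alpha-t}}\,h^{(t)}f\,\zeta^{\alpha-t}. \label{e:leib}
\end{equation}
The operator $h^\sharp$ is $\CC[z]$-linear, and $h^\sharp-h$ lowers the colour. Applying this to power sums, we get for every symmetric polynomial $f$ and every $\Phi$ of charge $\nu$
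\begin{equation}
f\,\Pi(\Phi)=\Pi(f\Phi+\text{terms of charge}<\nu). \label{e:triang}
\end{equation}
Thus $E_N$ is a module over the symmetric polynomials. The factors of $\Delta$ which join the first $k$ variables to the others are symmetric in the first $k$. Therefore any linear functional in the last $N-k$ variables maps $E_N$ into $E_k$.

\subsection{The Jain states}

Let $z$ be the stereographic coordinate on the sphere, and put $u=|z|^2/(1+|z|^2)$. Up to a common factor, the lowest $n$ Landau levels with $g\geq0$ flux quanta are spanned by
\[
z^a\bar z^b(1+|z|^2)^{1-n}=z^{a-b}u^b(1-u)^{n-1-b},\qquad 0\leq a<g+n,\quad 0\leq b<n .
\]
This span is $U\cap U'$, where $U'$ is the image of $U$ under the reflection
\[
\iota_g:\ z^mf(u)\longmapsto z^{g-m}f(1-u).
\]
Its dimension is $N=n(g+n)$, and $\Phi^{\mathrm{sph}}$ is its top wedge.

After multiplication by $\Delta^p$ the flux is $G=g+p(N-1)$. The orthogonal projection to the lowest Landau level kills $z^kf(u)$ unless $0\leq k\leq G$. In that case it replaces $f$ by its mean for the weight $u^k(1-u)^{G-k}$ on $[0,1]$. This is \eqref{e:P} with $c_\alpha=1/(G+2)_\alpha$. Indeed, with these constants the Chu--Vandermonde identity gives
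\[
\PP(z^k(1-u)^\alpha)=c_\alpha(G-k+1)_\alpha z^k\qquad(k\in\ZZ).
\]
Hence $\PP$ commutes with $\iota_G$, and it kills the orbitals with $k>G$ just as it kills those with $k<0$.

So the state \eqref{e:jain} is $\Psi=\Pi(\Phi^{\mathrm{sph}})$. It has degree at most $N_\phi=g+q(N-1)$ in each variable.

\subsection{The entanglement cuts}

Split the variables as $x=(x_1,\dots,x_{N_A})$ and $y=(y_1,\dots,y_{N_B})$, where $N_A+N_B=N$. Let $\Psi_d\in\CC[x]\otimes\CC[y]$ be the component of $\Psi$ of degree $M_{N_A}+q\binom{N_A}2+d$ in $x$. There are no components with $d<0$.

The rank of the tensor $\Psi_d$ is the number of levels of the \emph{particle cut} in this sector. It is also the number of levels of the \emph{real-space cut} along a parallel, since a polynomial is determined by its values on an open set \cite{DRR,SCRBB}.

Let $\Psi_{d,l}$ be obtained from $\Psi_d$ by keeping the monomials in which all exponents of $x$ are $<l$ and all exponents of $y$ are $\geq l$. Its rank is the number of levels of the \emph{orbital cut} at $l$. The normalization of the orbitals does not affect these ranks.

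Our problem is to compute $\rank\Psi_d$ and $\rank\Psi_{d,l}$.

\section{Non-vanishing of the densest clusters}

In this section we study the states of lowest momentum which use only the first $b$ colours. For $1\leq b\leq n$ and $r\geq0$ put
\[
\gamma(b,r)=(r,r+1,\dots,r+b-1,0,\dots,0),\qquad \psi_{b,r}=\PP(\Delta^p\Phi_{\gamma(b,r)}).
\]
The wedge $\Phi_{\gamma(b,r)}$ consists of all orbitals $z^mu^\alpha$ with $\alpha<b$ and $-\alpha\leq m<r$. The constants $c_\alpha$ only rescale $\psi_{b,r}$, so in this section we take $c_\alpha=1$.

\begin{df}
The pair $(n,p)$ is \emph{admissible} if for every $b\leq n$ there is an $r\geq1$ with $\psi_{b,r}\neq0$.
\end{df}

\begin{lemma}\label{l:up}
If $\psi_{b,r}\neq0$, then $\psi_{b,r+1}\neq0$.
\end{lemma}
\begin{proof}
Let $K=|\gamma(b,r)|$. In $\Delta^p\Phi_{\gamma(b,r+1)}$ call the first $K$ variables $x$ and the last $b$ variables $y$. The part of highest momentum in $y$ is
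\[
\pm\,\Delta(x)^p\,\Phi_{\gamma(b,r)}(x)\cdot\Delta(y)^p\prod_iy_i^{r+pK}\,\det(u_i^\alpha).
\]
Put $k_i=r+pK+p(i-1)$. By \eqref{e:P}, the coefficient of $\prod_iy_i^{k_i}$ in $\psi_{b,r+1}$ is
\[
\pm\,\psi_{b,r}\det\big((k_i+1)_\alpha\big)=\pm\,\psi_{b,r}\prod_{i<j}(k_j-k_i)\neq0.\qedhere
\]
\end{proof}

\begin{prop}\label{p:nonzero}
Every pair $(n,p)$ which satisfies \eqref{e:cases} is admissible.
\end{prop}
\begin{proof}
We show that $\psi=\psi_{b,r}\neq0$ for $r\geq1$, provided that $p$ is odd or $p\geq 2b-2$. The one remaining case, $b=3$ and $p=2$, is treated in the Appendix.

Divide the variables into consecutive groups $I_0,\dots,I_{b-1}$ with $|I_\alpha|=r+\alpha$. Let $\Delta_\alpha$ be the Vandermonde determinant of $I_\alpha$, and let $S_\alpha=|I_0|+\dots+|I_{\alpha-1}|$. We integrate over the torus $|z_i|=1$, with its Haar measure, against
\[
W=\prod_\alpha\Big(\frac{|\Delta_\alpha|}{\Delta_\alpha}\Big)^{p+1}\prod_{i\in I_\alpha}z_i^{\alpha-pS_\alpha}.
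\]
Let $D_i=z_i\partial/\partial z_i$, acting on the torus as an angular derivative. On the torus $|z_j-z_i|^2=-(z_j-z_i)^2/z_iz_j$. Hence, away from the diagonals,
\[
D_iW=-\kappa_\alpha W\quad(i\in I_\alpha),\qquad \kappa_\alpha=pS_\alpha-\alpha+\tfrac12(p+1)(r+\alpha-1).
\]
These numbers satisfy $0\leq\kappa_0<\kappa_1<\dots<\kappa_{b-1}$.

Write $\Delta^p\Phi_{\gamma(b,r)}=\sum_\ep f_\ep\prod_iu_i^{\ep_i}$. The $f_\ep$ are Laurent polynomials divisible by $\Delta^p$, and
\[
\psi=\sum_\ep\prod_i(D_i+1)_{\ep_i}\,f_\ep .
\]
In $\int W\psi$, integration by parts replaces $D_i$ by $\kappa_\alpha$ for $i\in I_\alpha$. For odd $p$ this is clear, because $W$ is a constant times a Laurent monomial.

For even $p$ we must exclude boundary terms. The function $Wf_\ep$ is a Laurent polynomial times the factors $|z_j-z_i|^{p+1}/(z_j-z_i)$, one for each pair in the same group. Such a factor has $p-1$ Lipschitz derivatives. It is differentiated at most $\ep_i+\ep_j\leq 2b-2\leq p$ times. Smoothing each factor and using dominated convergence, we see that no boundary terms occur.

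Thus $\int W\psi=\int W\Delta^pH$, where $H$ is the determinant with entries $z_i^m(\kappa_\alpha+1)_{\alpha'}$. Its rows are labelled by $i\in I_\alpha$, and its columns by the orbitals $z^mu^{\alpha'}$ of $\Phi_{\gamma(b,r)}$.

The Laurent polynomial $H$ is antisymmetric in each group, and all its exponents are at most $r-1$. So in each of its monomials the degree in the group $I_\alpha$ is at most $(r-1)+(r-2)+\dots+(-\alpha)$. These bounds add up to the total degree of $H$. Hence all of them are attained, and
\[
H=c\prod_\alpha\Big(\Delta_\alpha\prod_{i\in I_\alpha}z_i^{-\alpha}\Big).
\]
To find $c$, take a monomial in which $I_\alpha$ has the exponents $-\alpha,\dots,r-1$. Its coefficient is, up to sign, a product of one minor for each shell $m$. With $t=\max(0,-m)$, this minor is
\[
\det\big((\kappa_\alpha+1)_{\alpha'}\big)_{t\leq\alpha,\alpha'<b}=\prod_{t\leq\alpha<b}(\kappa_\alpha+1)_t\prod_{t\leq\alpha<\alpha'<b}(\kappa_{\alpha'}-\kappa_\alpha)\neq0 .
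\]
So $c\neq0$. Finally,
\[
\int W\psi=c\int\prod_\alpha|\Delta_\alpha|^{p+1}\prod_{\alpha<\alpha'}\ \prod_{i\in I_\alpha,\,j\in I_{\alpha'}}(1-z_i/z_j)^p .
\]
Averaging over independent rotations of the groups replaces the last double product by $1$. The remaining integral is positive.
\end{proof}

\section{Injectivity of the projection on the edge states}

From now on $(n,p)$ is admissible. By Lemma \ref{l:up} we can fix $r_0\geq1$ such that $\psi_{b,r}\neq0$ for all $b\leq n$ and $r\geq r_0$. A vector $\gamma(b,r)$ with $r\geq r_0$ will be called a \emph{cluster charge of type $b$}.

\subsection{Restriction to clusters}

For the orbital cut we need somewhat more than injectivity. Call a linear functional $Z$ on $\CC[x_1,\dots,x_K]$ \emph{local of size $(K,e)$} if it vanishes on the ideal $(\omega_0(x_1),\dots,\omega_0(x_K))$ for some non-zero polynomial $\omega_0$ of degree $e$.

\begin{prop}\label{p:inj}
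Let $Z$ be local of size $(K,e)$ and non-zero on $E_K$. Let $N\geq C(d+K+e+1)$. Then for every non-zero $\Phi\in A_N^d$, the result of applying $Z$ to the first $K$ variables of $\Pi(\Phi)$ is non-zero.
\end{prop}

The case $K=e=0$ is allowed, and gives the following.

\begin{cor}\label{c:inj}
The map $\Pi$ is injective on $A_N^d$ for $N\geq C(d+1)$.
\end{cor}

The proof uses three Lemmas. The first describes what a single cluster detects.

Let $\gamma$ be a cluster charge. The polynomial $\Pi(\Phi_\gamma)$ is non-zero and homogeneous of degree $M(\gamma)+q\binom{|\gamma|}2$. Choose a homogeneous differential operator of this order, with constant coefficients, which takes it to $1$. Let $\lambda_\gamma^w$ be this operator followed by evaluation at $(w,\dots,w)$.

\begin{lemma}\label{l:cluster}
Let $\ep$ be a colouring of $|\gamma|$ variables, of charge $\beta$. For polynomials $f,f'$ put
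\[
L_\ep(f,f')=\lambda_\gamma^w\Big(f'\Delta^s\,\PP\big(f\Delta^p\,\Phi_\beta[\ep]\textstyle\prod_i\zeta_i^{\ep_i}\big)\Big).
\]

{\rm(i)} If $\beta<\gamma$, then $L_\ep(f,f')=0$.

{\rm(ii)} If $\beta=\gamma$, then $L_\ep(f,f')=(ff')(w,\dots,w)\,L_\ep(1,1)$. The sum of $L_\ep(1,1)$ over all $\ep$ of charge $\gamma$ is $1$.
\end{lemma}
\begin{proof}
By \eqref{e:vand}, the argument of $\lambda_\gamma^w$ vanishes at $(w,\dots,w)$ to order at least $M(\beta)+q\binom{|\gamma|}2$. Only the values of $f$ and $f'$ at this point enter the term of that order. This proves (ii).

Let $\gamma$ have type $b$, and let $\beta<\gamma$. Then $\beta_\alpha=0$ for $\alpha\geq b$. The numbers $\gamma_\alpha-\alpha$ with $\alpha<b$ are all equal. So strict convexity in \eqref{e:M} gives $M(\beta)>M(\gamma)$, which proves (i).
\end{proof}

The second Lemma says that every nearly balanced charge can be assembled from clusters.

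\begin{lemma}\label{l:cone}
Let $T\geq0$ be an integer. Let $\eta\in\ZZ^n$ satisfy $|\eta_\alpha-\eta_{\alpha-1}|\leq T$ and $|\eta|\geq C(T+1)$. Then $\eta$ is a sum of cluster charges, with at least $T$ summands of each type.
\end{lemma}
\begin{proof}
Put $t_1=T+1$ and $t_{b+1}=(r_0+b)t_b+T$. The vectors $\delta_b=\gamma(b,1)-\gamma(b,0)$ form a basis of $\ZZ^n$. So there are integers $R_b$ with
\[
\eta=\sum_{b=1}^n\big(R_b\delta_b+t_b\gamma(b,0)\big).
\]
For $b<n$, comparison of the entries $b-1$ and $b$ gives
\[
R_b=\sum_{b'>b}t_{b'}-(b-1)t_b-(\eta_b-\eta_{b-1})\geq r_0t_b .
\]
Also $R_n=\eta_{n-1}-(n-1)t_n\geq r_0t_n$. Indeed $\eta_{n-1}\geq|\eta|/n-nT$, while $t_n$ is at most a constant times $T+1$. Now write each $R_b$ as a sum of $t_b$ integers $r\geq r_0$.
\end{proof}

The third Lemma says that the positions of the clusters give enough free parameters. For cluster charges $\gamma^a$ and points $w_a$, put
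\begin{equation}
h_\alpha(z)=\prod_a(w_a-z)^{\gamma^a_\alpha},\qquad h=\prod_\alpha h_\alpha,\qquad \sigma_{\alpha,k}(w)=\sum_a\gamma^a_\alpha w_a^k . \label{e:h}
\end{equation}

\begin{lemma}\label{l:dense}
Let $\omega\in\CC[z]$ be non-zero. Suppose that at least $\deg\omega+d$ of the $\gamma^a$ are of each type. Then the map
\[
w\longmapsto\Big((h^qh_\alpha\bmod\omega)_\alpha,\ (\sigma_{\alpha,k}(w))_{\alpha,\ 1\leq k\leq d}\Big)
\]
has Zariski dense image in $(\CC[z]/\omega)^n\times\CC^{nd}$.
\end{lemma}
\begin{proof}
We find a point at which the differential is surjective. Take $\omega(w_a)\neq0$, so that the $h_\alpha$ are units modulo $\omega$. The logarithmic differentials of the $h^qh_\alpha$ are obtained from those of the $h_\alpha$ by the invertible matrix $(\delta_{\alpha\alpha'}+q)$. So we may use the latter. The derivative in $w_a$ then becomes $\gamma^a\otimes v(w_a)$, where
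\[
v(w)=\big((w-z)^{-1}\bmod\omega,\ (kw^{k-1})_{1\leq k\leq d}\big)\in V:=\CC[z]/\omega\oplus\CC^d .
\]

The vectors $v(w)$ span $V$. Indeed, a linear form $(\ell,\ell')$ takes $v(w)$ to $\sum_{j\geq0}\ell(z^j)w^{-j-1}+\sum_kk\ell'_kw^{k-1}$ for large $w$. This vanishes identically only if $\ell=0$ and $\ell'=0$.

Choose the points so that, for each type, the corresponding $v(w_a)$ span $V$. The last non-zero entry of a cluster charge of type $b$ is the entry $b-1$. By induction on $b$, the vectors $\gamma^a\otimes v(w_a)$ span $\CC^n\otimes V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:inj}]
Let $\beta$ be the smallest charge in $\wedge^KU$ on which $Z\Pi$ is non-zero. Let $\nu$ be the largest charge which occurs in $\Phi$, and let $F\Phi_\nu$ be the corresponding component. Here $F$ is a non-zero polynomial in the $\sigma_{\alpha,k}$ with $k\leq d$. Put $\omega=\omega_0^n$.

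By Lemma \ref{l:stab}, we can apply Lemma \ref{l:cone} to $\eta=\nu-\beta$ with $T=2d+2+K+ne$. This gives
\[
\nu=\beta+\sum_a\gamma^a .
\]
Call the first $K$ variables $x$, and divide the others into consecutive groups $y^a$ of sizes $|\gamma^a|$. Apply $Z$ in $x$ and $\lambda_{\gamma^a}^{w_a}$ in $y^a$ to $\Pi(\Phi)$. We show that the resulting polynomial $R(w)$ is non-zero.

Consider a colouring which occurs in $\Phi$. Let it have charge $\beta^0$ on $x$ and charge $\beta^a$ on $y^a$, so that $\beta^0+\sum_a\beta^a\leq\nu$. If some $\beta^a<\gamma^a$, the colouring contributes nothing, by Lemma \ref{l:cluster}(i). Otherwise $\beta^0\leq\beta$, and equality forces $\beta^a=\gamma^a$ for all $a$.

Next fix the colours of the $y^a$, and sum over the colourings of $x$ with a given charge $\beta^0<\beta$. The contribution is $Z$ applied to a sum of terms $f(x)\Pi(\Phi')$, where $f$ is symmetric and $\Phi'\in\wedge^KU$ has charge $\beta^0$. It vanishes by \eqref{e:triang} and the choice of $\beta$.

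There remain the colourings with $\beta^0=\beta$ and $\beta^a=\gamma^a$. For these, $\Phi_\nu[\ep]$ is the product of the corresponding coefficients of $\Phi_\beta$ and the $\Phi_{\gamma^a}$, and of the differences between variables of equal colour in different groups. The sign in this factorization does not depend on $\ep$, by antisymmetry within the groups. Lemma \ref{l:cluster}(ii) now sets $y^a=w_a$ in $F$ and in all factors which join different groups.

In the notation \eqref{e:h}, the variable $x_i$ acquires the factor $h^ph_{\ep_i}$ inside $\PP$ and the factor $h^s$ outside. By \eqref{e:triang} and the choice of $\beta$, we may move the latter inside. We obtain
\[
R(w)=\pm\prod_{a<a'}(w_{a'}-w_a)^{q|\gamma^a||\gamma^{a'}|+\gamma^a\cdot\gamma^{a'}}\ Q\big((h^qh_\alpha)_\alpha,\ \sigma(w)\big),
\]
where
\begin{equation}
Q(\varphi,\tau)=Z\Pi\Big(\prod_i\varphi_{\ep_i}(x_i)\;F(\sigma(x)+\tau)\;\Phi_\beta\Big). \label{e:Q}
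\end{equation}
As in sec.~2.1, the factor in front of $\Phi_\beta$ is evaluated separately for each colouring $\ep$.

The map $\PP$ differentiates at most $n-1$ times in each variable. So $Z\Pi$ factors through $\wedge^K(U/\omega U)$, and $Q$ depends only on the $\varphi_\alpha$ modulo $\omega$. By Lemma \ref{l:dense}, it suffices to show that $Q$ is not identically zero.

The part of charge $\beta$ in $\wedge^K(U/\omega U)$ is generated by $\Phi_\beta$ over the finite-dimensional algebra of symmetric tensors
\[
\mathcal B=\bigotimes_\alpha\operatorname{Sym}^{\beta_\alpha}(\CC[z]/\omega).
\]
This algebra is spanned by the products $\bigotimes_\alpha\varphi_\alpha^{\otimes\beta_\alpha}$. Choose $\tau$ so that $F(\sigma(x)+\tau)\neq0$ at the finitely many points $x$ whose coordinates are roots of $\omega$. Then $F(\sigma(x)+\tau)$ is a unit of $\mathcal B$. So, as $\varphi$ varies, the arguments of $Z\Pi$ in \eqref{e:Q} span the whole part of charge $\beta$. By the choice of $\beta$, we have $Q\neq0$.
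\end{proof}

\subsection{Deletion of a window of orbitals}

We now show that a projected edge state is determined by the monomials which avoid a given interval of exponents. As in \cite{CHRB}, clustering relations are used to move particles out of the forbidden orbitals. In our case one relation, which holds for reasons of degree, is enough.

\begin{prop}\label{p:window}
Let $N\geq C(d+j+1)$ and $l\geq2n$. For every non-zero $\Phi\in A_N^d$, the polynomial $\Pi(\Phi)$ contains a monomial with no exponent in $\{l,\dots,l+j-1\}$.
\end{prop}

For the proof we need to know that clusters at distinct points can be prescribed independently.

\begin{lemma}\label{l:local}
Let $w_1,\dots,w_t$ be distinct, and let $P_1,\dots,P_t\in E_k$. Divide $kt$ variables into groups $x^1,\dots,x^t$ of size $k$. Consider the point at which all variables of $x^a$ equal $w_a$, for each $a$. Then some element of $E_{kt}$ agrees with $\prod_aP_a(x^a)$ at this point to any prescribed order.
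\end{lemma}
\begin{proof}
We use formal power series at this point. Let $\mathcal S$ and $\mathcal T$ be the closures of $(\wedge^kU)^{\otimes t}$ and $E_k^{\otimes t}$. The map $\Pi^{\otimes t}:\mathcal S\to\mathcal T$ is continuous and has dense image.

By the Chinese remainder theorem, an element of $U$ can have a prescribed jet at $w_a$ and vanish to high order at the other points. Taking wedges of such elements, we see that $\wedge^{kt}U$ is dense in $\mathcal S$.

The factor $f=\Delta/\prod_a\Delta(x^a)$ is an invertible power series, symmetric in each group. So multiplication by $f$ is an automorphism of $\mathcal S$ and of $\mathcal T$. Since $\Pi(\Phi)=f^s\,\Pi^{\otimes t}(f^p\Phi)$, the space $E_{kt}$ is dense in $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:window}]
Put $P=\Pi(\Phi)$. A product $\xi_1\cdots\xi_k$ of linear functionals on $\CC[z]$ acts on a polynomial with $\xi_i$ applied to the $i$-th variable. On $E_N$ such products are commutative for odd $q$ and anticommutative for even $q$. Call $\xi$ \emph{free} if it kills $z^l,\dots,z^{l+j-1}$. It suffices to find a product of $N$ free functionals which is non-zero on $P$.

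Let $\delta_w^t(f)=f^{(t)}(w)$, and put
\[
\Theta_k(w)=\delta_w^0\cdots\delta_w^0\quad(k\text{ factors},\ q\text{ odd}),\qquad
\Theta_k(w)=\delta_w^0\delta_w^1\cdots\delta_w^{k-1}\quad(q\text{ even}).
\]
The space $E_k$ is translation invariant, and its lowest degree is at least $q\binom k2-(n-1)k$. Hence $\Theta_{2n}(w)$ vanishes on $E_{2n}$. Since $E_1=\CC[z]$, there is a $k<2n$ such that $\Theta_k(w)$ is non-zero on $E_k$, while $\Theta_{k+1}(w)$ vanishes on $E_{k+1}$. By the last remark of sec.~2.2, every product which contains $\Theta_{k+1}(w)$ vanishes on all the spaces $E_N$.

We construct a space $\DD$ of functionals on $\CC[z]$, and a local functional $Z$ of size $(K,e)$ with $K,e\leq 2n(j+1)$. They will have the following properties.
\begin{itemize}
\item[(a)] Every functional on $\CC[z]$ is the sum of a free one and an element of $\DD$.
\item[(b)] $Z\xi$ kills $P$ for every $\xi\in\DD$.
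\item[(c)] $Z$ acts on $P$ as a non-zero multiple of a product of $K$ free functionals.
\item[(d)] $Z$ is non-zero on $E_K$.
\end{itemize}
This is enough. By (d) and Proposition \ref{p:inj}, some product $Z\xi_1\cdots\xi_{N-K}$ is non-zero on $P$. By (a) and (b) we can make every $\xi_i$ free without changing its value. Then (c) finishes the proof.

\emph{Let $q$ be odd.} Take distinct non-zero points $w_0,\dots,w_j$. Let $\DD$ be spanned by the $\delta^0_{w_a}$, and let $Z=\prod_a\Theta_k(w_a)$, so that $K=k(j+1)$. All maximal minors of the matrix $(w_a^\kappa)_{l\leq\kappa<l+j}$ are non-zero. This gives (a), and also a free functional $\xi=\sum_a\theta_a\delta^0_{w_a}$ with all $\theta_a\neq0$.

In the expansion of $\xi^K$, every term other than a multiple of $Z$ contains some $\Theta_{k+1}(w_a)$. This gives (c). Property (b) is immediate, and (d) follows from Lemma \ref{l:local}.

\emph{Let $q$ be even.} Take distinct non-zero points $w_1,\dots,w_j$. Let $\DD$ be spanned by the $\delta^t_{w_a}$ with $0\leq t\leq k$. Then (a) holds as before, and the free elements of $\DD$ form a subspace of dimension $K=jk$. Let $Z$ be the product of a basis of this subspace, so that (c) holds. Each non-zero product of $jk+1$ of the $\delta^t_{w_a}$ contains some $\Theta_{k+1}(w_a)$. This gives (b).

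For (d), expand $Z$ in products of the $\delta^t_{w_a}$. A term which is non-zero on $E_K$ omits exactly one functional at each point. The Pl\"ucker coordinates of a kernel are, up to sign and a common non-zero factor, the complementary minors of the defining matrix. So the coefficient of $\prod_a\Theta_k(w_a)$ is a non-zero multiple of
\[
\det\big(\delta^k_{w_a}(z^\kappa)\big)_{a,\ l\leq\kappa<l+j},
\]
which is non-zero because $l\geq k$.

Since $E_k$ is graded and $\Theta_k(0)$ is non-zero on it, $E_k$ contains $\Delta$. On $\Delta$, the products which omit $\delta^t_w$ with $t<k$ vanish by degree. Now (d) follows from Lemma \ref{l:local} with all $P_a=\Delta$.
\end{proof}

\section{Counting the entanglement levels}

In this section we write $\Psi_d$ as the image of a non-degenerate tensor under two projections, one for each side of the cut. The results of sec.~4 then give its rank.

\subsection{Decomposition of the Jain state}

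We start, as in \cite{RDSS}, from the Laplace expansion of $\Phi^{\mathrm{sph}}$ in $\wedge^{N_A}U\otimes\wedge^{N_B}U'$. Put $A^d=A^d_{N_A}$ and $B^d=\iota_gA^d_{N_B}$. We have
\[
\Delta(x,y)=\Delta(x)\,\Delta'(y)\prod_{i,j}(1-x_i/y_j),\qquad \Delta'(y)=\Delta(y)\prod_jy_j^{N_A}.
\]
On $\wedge^{N_B}U'$ define $\Pi'(\Phi)=(\Delta')^s\,\PP((\Delta')^p\Phi)$, using the second formula of \eqref{e:P}. Since $\PP$ commutes with $\iota_G$,
\begin{equation}
\iota_{N_\phi}\Pi'=\pm\,\Pi\,\iota_g . \label{e:refl}
\end{equation}

\begin{lemma}\label{l:kernel}
Let $N_A,N_B\geq C(d+1)$. Then $\Psi_d=(\Pi\otimes\Pi')\,\Xi$ for a tensor $\Xi\in A^d\otimes B^d$ of rank $\dim A^d$.
\end{lemma}
\begin{proof}
Let $m_0$ be the momentum of the $N_A$-th lowest orbital. Let $\WW$ be the span of the shells with $|m-m_0|\leq d$. These shells lie in the range $0\leq m\leq g$.

Let $d'\leq d$. By Lemma \ref{l:stab}(i), a wedge in $A^{d'}$ contains all shells below $\WW$ and nothing above $\WW$. By the same argument, a wedge in $B^{d'}$ contains all shells above $\WW$ and nothing below. Removing the filled shells identifies $A^{d'}$ and $B^{d'}$ with graded pieces of complementary exterior powers of $\WW$.

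Under this identification, the component of $\Phi^{\mathrm{sph}}$ in $A^{d'}\otimes B^{d'}$ becomes the corresponding component $\Omega_{d'}$ of the top wedge $\Omega$ of $\WW$. It pairs each set of orbitals with its complement, so it is non-degenerate.

For a partition $\lambda$, let $\ell(\lambda)$ be its length and $\mathsf z_\lambda$ the order of the centralizer of a permutation of cycle type $\lambda$. Let $\sigma_\lambda$ be the corresponding product of power sums. Then
\[
\prod_{i,j}(1-x_i/y_j)^p=\sum_\lambda\frac{(-p)^{\ell(\lambda)}}{\mathsf z_\lambda}\,\sigma_\lambda(x)\,\sigma_\lambda(y^{-1}),
\]
and likewise with $s$ in place of $p$.

Let $J_{\pm k}$ be the one-particle operator $z^{\pm k}$, summed over the particles. Let $X_k$ be the sum of the operators $(z^k)^\sharp$, and let $X_{-k}=\iota_gX_k\iota_g$. By \eqref{e:leib} and \eqref{e:refl},
\[
\sigma_k(x)\,\Pi=\Pi X_k,\qquad \sigma_k(y^{-1})\,\Pi'=\Pi'X_{-k}.
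\]
The difference $X_{\pm k}-J_{\pm k}$ lowers the total degree in the $u_i$. Write $J_{\pm\lambda}$ and $X_{\pm\mu}$ for the products over the parts. Then $\Psi_d=(\Pi\otimes\Pi')\,\Xi$, with
\[
\Xi=\sum_{|\lambda|+|\mu|\leq d}\frac{(-p)^{\ell(\lambda)}(-s)^{\ell(\mu)}}{\mathsf z_\lambda\mathsf z_\mu}\,(X_\mu J_\lambda\otimes X_{-\mu}J_{-\lambda})\,\Omega_{d-|\lambda|-|\mu|}.
\]

In this formula each one-particle operator may be replaced by its compression to $\WW$. Indeed, let it raise the momentum by $k$ and act on $A^{d'}$, where $d'+k\leq d$. It sends orbitals below $\WW$ into filled shells, and occupied orbitals of $\WW$ into $\WW$. The same holds on the other side, with the directions reversed.

A compression $T$ shifts the momentum, so it is traceless. Hence $(1\otimes T)\Omega=-(T\otimes1)\Omega$. We use this to move all operators to the first factor. Give $\WW$ the Hermitian product in which the orbitals are orthonormal, so that $J_{-k}=J_k^\dagger$. Then $\Xi=(\mathcal K\otimes1)\,\Omega_d$, where
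\[
\mathcal K=\sum_{|\lambda|+|\mu|\leq d}\frac{p^{\ell(\lambda)}s^{\ell(\mu)}}{\mathsf z_\lambda\mathsf z_\mu}\,(J_\mu J_\lambda)(J_\mu J_\lambda)^\dagger+(\text{terms which lower the degree in }u).
\]
The displayed sum preserves the degree in $u$. It is the identity plus a positive semi-definite operator. So $\mathcal K$ is block triangular with invertible diagonal blocks, and $\Xi$ is non-degenerate.
\end{proof}

\subsection{The ranks of the three cuts}

We can now prove the main result.

\begin{prop}\label{p:main}
Let $(n,p)$ satisfy \eqref{e:cases}, or more generally be admissible, and let $s\geq0$. There is a constant $C=C(n,p,s)$ such that the following holds for the Jain state \eqref{e:jain}.

{\rm(i)} \emph{Particle and real-space cuts.} If $N_A,N_B\geq C(d+1)$, then
\[
\rank\Psi_d=\chi_{N_A}(d).
\]

{\rm(ii)} \emph{Orbital cut.} Let $\delta=|\,l-(q+\tfrac1n)N_A|$. If $N_A,N_B\geq C(d+\delta+1)$, then
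\[
\rank\Psi_{d,l}=\chi_{N_A}(d).
\]
\end{prop}
\begin{proof}
By Corollary \ref{c:inj} and \eqref{e:refl}, $\Pi$ is injective on $A^d$ and $\Pi'$ is injective on $B^d$. So (i) follows from Lemmas \ref{l:kernel} and \ref{l:stab}(ii).

All exponents which occur in $\Pi(A^d)$ are at most $m_0+d+q(N_A-1)$. All exponents which occur in $\Pi'(B^d)$ are at least $m_0-d+qN_A$. Recall that $|m_0-N_A/n|\leq n$. So on each side the orbital cut forbids only an interval of at most $d+\delta+n+1$ exponents.

On the first side this interval begins at $l$. On the second side, after the reflection \eqref{e:refl}, it begins at $N_\phi-l+1$. Both numbers are at least $2n$ when $C$ is large. By Proposition \ref{p:window}, the maps $\Pi$ and $\Pi'$ remain injective when the forbidden monomials are deleted. The tensor $\Psi_{d,l}$ is the image of $\Xi$ under these two truncated maps. This proves (ii).
\end{proof}

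In particular, fix $d$ and $N_A$ modulo $n$, keep $\delta$ bounded, and let $N_A,N_B\to\infty$. Then each of the three cuts eventually has exactly $\chi_{N_A}(d)$ levels. This is the counting predicted by Li and Haldane.

\appendix
\section{Appendix}

Here we show that $\psi_{3,1}\neq0$ for $p=2$, which completes the proof of Proposition \ref{p:nonzero}. The wedge $\Phi_{(1,2,3)}$ consists of the shells
\[
\{z^{-2}u^2\},\qquad\{z^{-1}u,\ z^{-1}u^2\},\qquad\{1,\ u,\ u^2\}.
\]
We take $c_\alpha=1$ and compute the coefficient of the monomial with exponents $(0,1,2,5,8,10)$.

The last two exponents have the largest possible sum, $18$. So these two variables occupy the shell $m=0$, and $\Delta^2$ reduces to the square $\Delta_4^2$ of the Vandermonde determinant in the first four variables.

Let $k$ be the exponent of the variable in the shell $-2$. Let $k'<k''$ be the exponents in the shell $-1$, and let $k_0$ be the remaining exponent in the shell $0$. By \eqref{e:P}, the three shells contribute $2V$, where
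\[
V=(k+1)(k+2)\cdot(k'+1)(k''+1)(k''-k')\cdot(8-k_0)(10-k_0).
\]
This is multiplied by the sign of the arrangement $(k,k',k'',k_0)$ and by a coefficient of $\Delta_4^2$. The case $k=5$ does not occur, since $\Delta_4^2$ has degree $6$ in each variable. The other cases are as follows.
\[
\begin{array}{cc|c|r|c|r|r}
k&k_0&\text{exponents in }\Delta_4^2&\text{coefficient}&\text{sign}&V&\text{product}\\ \hline
0&1&(2,1,3,6)&2&+&6804&13608\\
0&2&(2,2,2,6)&-6&-&4608&27648\\
0&5&(2,2,3,5)&4&+&180&720\\
1&0&(0,3,3,6)&-2&-&25920&51840\\
1&2&(1,3,2,6)&2&+&8640&17280\\
1&5&(1,3,3,5)&-4&-&540&2160\\
2&0&(0,2,4,6)&1&+&46080&46080\\
2&1&(1,1,4,6)&-2&-&22680&45360\\
2&5&(1,2,4,5)&-2&+&360&-720
\end{array}
\]
The coefficients are read off from
\[
\Delta_4^2=\Delta_3^2\,\big(z_4^6-2(z_1+z_2+z_3)z_4^5+\cdots\big),\qquad
\Delta_3^2=m_{42}-2m_{411}-2m_{33}+2m_{321}-6m_{222},
\]
where the $m_\lambda$ are monomial symmetric polynomials. The last column adds up to $203976$. Hence the coefficient is $\pm2\cdot203976\neq0$.

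\end{document}
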